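# A short proof of the Margolis–Schnabel theorem on twisted group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margolis and Schnabel proved that the twisted complex group algebras of a group of order $p^2q^2$ are determined by its ordinary group algebra and its Schur multiplier. They proved the same for groups of order $p^4$ that are not of central type. We derive this from one observation: twisting changes certain induced characters only by a common factor of absolute value one. No structure theory of groups of order $p^2q^2$ is needed. Two independent supplements give a uniform proof of their theorem on weaker equivalences and a counterexample to their theorem on groups of central type.

## 1. Introduction

Let $G$ and $H$ be finite groups, and let $M(G)=H^2(G,\mathbb C^*)$ be the Schur multiplier. Following [MS], write $G\sim H$ if there is a group isomorphism $\psi:M(G)\to M(H)$ such that
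$$\mathbb C^\alpha G\cong\mathbb C^{\psi(\alpha)}H\qquad\text{for all }\alpha\in M(G).$$
The group $G$ is *of central type* if some $\mathbb C^\alpha G$ is simple. We write $\mathrm{Mat}_d$ for the algebra of complex $d\times d$ matrices, and $\mathrm{Mat}_d^{\,k}$ for the direct sum of $k$ copies.

**Main Theorem** (Margolis–Schnabel [MS, Theorem 1.3]). *Let $p\ne q$ be primes. Suppose that $\mathbb CG\cong\mathbb CH$ and $M(G)\cong M(H)$, and that either*

1. *$|G|=|H|=p^2q^2$, or*
2. *$|G|=|H|=p^4$ and neither group is of central type.*

*Then $G\sim H$.*

### The known proof

Case 2 is a short degree count [MS, Lemma 4.2], which we keep. The substance is case 1. Its proof in [MS, Theorem 4.4] uses:

- the existence of a normal Sylow subgroup, with order $36$ as an exceptional case;
- a separate treatment of abelian groups;
- the formula for the Schur multiplier of a coprime semidirect product;
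- the Ginosar–Schnabel classification of groups of central type of order $p^2q^2$ [GS];
- a determination and count of the $\alpha$-regular conjugacy classes.

Later work treats other fields, further $p$-groups and isoclinic groups [MS2, MS3, KKS, HKS, HS]. I know of no other proof of the Main Theorem.

### What is new

Section 2 is a complete proof of the Main Theorem. It replaces all five ingredients above by Lemma 1, which needs only Frobenius reciprocity and the formula for an induced character. The argument treats $p$ and $q$ symmetrically and has no exceptional order. It also gives an explicit formula, (2), for the twisted algebra in terms of the ordinary one.

The remaining sections concern the other two theorems in the introduction of [MS]. They are not needed for the Main Theorem.

- Section 3 reproves [MS, Theorem 1.6], on the implications between four necessary conditions for $G\sim H$. One construction replaces four separate computations with $2$-groups.
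- Section 4 shows that [MS, Theorem 1.4] is false as stated.

## 2. Proof of the Main Theorem

We first recall Schur's description of projective representations (see [I, Chapter 11]). Let $\alpha\in M(G)$ have order $e$, and let $Z\le\mathbb C^*$ be the group of $e$-th roots of unity. Then $\alpha$ is represented by a normalized cocycle $a$ with values in $Z$: if $a^e$ is the coboundary of $f$, divide $a$ by the coboundary of an $e$-th root of $f$.

The algebra $\mathbb C^\alpha G$ has a basis $(u_g)$ with $u_gu_h=a(g,h)u_{gh}$. The set
$$E=\{zu_g:z\in Z,\ g\in G\}$$
is a finite group with $Z$ central and $E/Z\cong G$. Say that a representation of $E$ lies *over* a character $\varepsilon$ of $Z$ if $Z$ acts by $\varepsilon$. The simple $\mathbb CG$-modules are the irreducible representations of $E$ over the trivial character. The simple $\mathbb C^\alpha G$-modules are those over the inclusion $\iota:Z\to\mathbb C^*$, and we call their dimensions the *$\alpha$-degrees*.

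As a quotient of $\mathbb CE$, the algebra $\mathbb C^\alpha G$ is semisimple. It is therefore determined by the $\alpha$-degrees, whose squares sum to $|G|$. Every $\alpha$-degree $d$ satisfies
$$e\mid d\qquad\text{and}\qquad d\mid |G|.\tag{1}$$
The first statement follows by taking determinants in $u_gu_h=a(g,h)u_{gh}$. The second holds because an irreducible character degree divides the index of the centre [I, Theorem 3.12].

**Lemma 1.** *Let $E$ be a finite group with a central $p$-subgroup $Z$ and an abelian $q$-subgroup $Q$, where $p\neq q$. Put $n=|E:ZQ|$. The number of irreducible characters of $E$ of degree $n$ over $\varepsilon\in\mathrm{Irr}(Z)$ does not depend on $\varepsilon$.*

*Proof.* For $\lambda\in\mathrm{Irr}(Q)$ put
$$\theta_{\varepsilon,\lambda}=\mathrm{Ind}_{Z\times Q}^E(\varepsilon\times\lambda).$$
This is a character of degree $n$ over $\varepsilon$. By Frobenius reciprocity, every irreducible character over $\varepsilon$ is a constituent of some $\theta_{\varepsilon,\lambda}$. So we must count the distinct irreducible characters among the $\theta_{\varepsilon,\lambda}$.

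If $g$ is conjugate to an element of $ZQ$, then its $p$-part $g_p$ lies in $Z$, and all conjugates of $g$ have this same $p$-part. The induction formula gives
$$\theta_{\varepsilon,\lambda}(g)=\varepsilon(g_p)\,\theta_{1,\lambda}(g).$$
At all other elements both characters vanish. Since $|\varepsilon(g_p)|=1$,
$$\langle\theta_{\varepsilon,\lambda},\theta_{\varepsilon,\mu}\rangle=\langle\theta_{1,\lambda},\theta_{1,\mu}\rangle\qquad\text{for all }\lambda,\mu .$$
These inner products determine which $\theta_{\varepsilon,\lambda}$ are irreducible and which are equal. ∎

**Proof of the Main Theorem.** It suffices to show that $\mathbb C^\alpha G$ is determined by $\mathbb CG$ and the order $e$ of $\alpha$. Then *every* isomorphism $M(G)\to M(H)$ has the required property. For $e=1$ there is nothing to prove, so let $e>1$.

Suppose $|G|=p^4$. By (1), each $\alpha$-degree is $p$ or $p^2$. The latter would make $G$ of central type, so $\mathbb C^\alpha G\cong\mathrm{Mat}_p^{\,p^2}$.

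Suppose $|G|=p^2q^2$. By (1), $|G|$ is a sum of multiples of $e^2$, so $e\in\{p,q,pq\}$. If $e=pq$, then $\mathbb C^\alpha G\cong\mathrm{Mat}_{pq}$. By symmetry, only $e=p$ remains.

In that case (1) leaves the possible degrees $p$, $p^2$ and $pq$, since no degree exceeds $pq$. Let $Q$ be a Sylow $q$-subgroup of $E$. It has order $q^2$, so it is abelian, and $|E:ZQ|=p^2$. An irreducible character of degree $pq$ over $\iota$ would be the only one over $\iota$. Then $pq$ would divide $\theta_{\iota,1}(1)=p^2$, which is false.

By Lemma 1, the degree $p^2$ occurs as often for $\mathbb C^\alpha G$ as for $\mathbb CG$, say $m$ times. Counting dimensions gives
$$\mathbb C^\alpha G\;\cong\;\mathrm{Mat}_{p^2}^{\,m}\oplus\mathrm{Mat}_p^{\,q^2-p^2m},\tag{2}$$
which depends only on $\mathbb CG$. ∎

## 3. Supplement: the four necessary conditions

Let $S_G$ be a Schur cover of $G$. By Schur's theorem [Hu, V.23.8],
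$$\mathbb CS_G\cong\bigoplus_{\alpha\in M(G)}\mathbb C^\alpha G.\tag{3}$$
Margolis and Schnabel consider four conditions:

- **A:** $\mathbb CG\cong\mathbb CH$.
- **B:** $M(G)\cong M(H)$.
- **C:** $\mathbb CS_G\cong\mathbb CS_H$.
- **D:** $G$ and $H$ have the same twisted group algebras, counted with multiplicity.

**Theorem 2** ([MS, Theorem 1.6]).

- (a) *$G\sim H$ implies A, B, C and D.*
- (b) *D implies A and C.*
- (c) *A and B do not imply C.*
- (d) *B and C do not imply A.*
- (e) *A, C and D do not imply B.*
- (f) *A, B and C do not imply D.*

D implies C by (3). It implies A because, by (1), only the trivial class has a degree equal to $1$. This proves (b), and (a) follows.

For (c)–(f), the proof in [MS] examines four pairs of $2$-groups, using tables, Tahara's exact sequence and explicit cocycles. We keep its idea of comparing central quotients of a covering group. We apply it to a single family, obtained by adjoining an involution to the familiar Heisenberg groups of alternating forms (compare [CKR]). Our groups are larger, but all their invariants come from one formula.

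### The family

Let $V$ be an abelian group of odd order, written additively. Put $\Lambda=\bigwedge^2V$, and let $X=\mathrm{Hom}(\Lambda,\mathbb C^*)$ be the group of alternating forms on $V$. For $\beta\in X$ put
$$R_\beta=\{v:\beta(v\wedge w)=1\text{ for all }w\},\qquad d(\beta)=|V:R_\beta|^{1/2}.$$

**Proposition 3.** *For each subgroup $Y\le X$ there is a finite group $G(V,Y)$ with multiplier $X/Y$ whose twisted group algebra at a coset $\xi$ is $\bigoplus_{\beta\in\xi}\mathcal B_\beta$, where*
$$\mathcal B_\beta=\mathrm{Mat}_d^{\,2}\oplus\mathrm{Mat}_{2d}^{\,(|V|/d^2-1)/2},\qquad d=d(\beta).$$

*Proof.* Let $P=V\times\Lambda$ with product
$$(v,x)(w,y)=(v+w,\;x+y+v\wedge w).$$
Let $S=P\rtimes\langle t\rangle$, where the involution $t$ acts by $(v,x)\mapsto(-v,x)$. Then $\Lambda$ is central in $S$. The elements $(0,2v\wedge w)$ and $(2v,0)$ are commutators, so $S'=P$.

*Step 1: $M(S)=1$.* Let $E$ be a central extension of $S$ by $\mathbb C^*$, and let $L\le N$ be the preimages of $\Lambda\le P$. The commutator pairing $E\times L\to\mathbb C^*$ is bimultiplicative and factors through $S/S'\times\Lambda$. These two factors have coprime orders, so $L$ is central.

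The commutator map of $N$ is therefore an alternating biadditive map on $N/L=V$. Hence $|N'|\le|\Lambda|$.

The group $E/N'$ has the abelian subgroup $N/N'$ of index two. Its derived subgroup is thus the image of the endomorphism $b\mapsto[b,\tau]$ of $N/N'$, where $\tau$ lifts $t$. This endomorphism kills $L/N'$, so its image has order at most $|V|$.

Thus $|E'|\le|\Lambda||V|=|S'|$. As $E'$ maps onto $S'$, we get $E'\cap\mathbb C^*=1$. The divisible group $\mathbb C^*$ is then a direct factor of $E/E'$, and the extension splits.

*Step 2: the summands of $\mathbb CS$.* Let $e_\beta\in\mathbb C\Lambda$ be the idempotent of $\beta$, and put $R=R_\beta$. The algebra $\mathbb CPe_\beta$ has the basis $u_v=(v,0)e_\beta$, with
$$u_vu_w=\beta(v\wedge w)u_{v+w}.$$
Conjugation by $u_w$ multiplies $u_v$ by $\beta(w\wedge v)^2$. Since $\beta$ has odd order, the centre is spanned by the $u_r$ with $r\in R$, and is isomorphic to $\mathbb CR$. The algebra is semisimple and free of rank $|V:R|=d^2$ over its centre. It is therefore a sum of copies of $\mathrm{Mat}_d$ indexed by $\lambda\in\mathrm{Irr}(R)$.

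The element $t$ permutes these copies by $\lambda\mapsto\lambda^{-1}$, so it fixes exactly one. The corresponding character of $P$ extends to $S$ in two ways. Each remaining pair induces one irreducible character of degree $2d$. Hence $\mathbb CSe_\beta\cong\mathcal B_\beta$.

*Step 3: the quotient.* Let $W\le\Lambda$ be the common kernel of the members of $Y$, and put $G(V,Y)=S/W$. The Hochschild–Serre sequence
$$\mathrm{Hom}(S,\mathbb C^*)\to\mathrm{Hom}(W,\mathbb C^*)\to M(S/W)\to M(S)$$
is exact (see [K]). Its middle map composes a character $\varepsilon$ of $W$ with the cocycle of the extension. The resulting twisted algebra is the summand of $\mathbb CS$ on which $W$ acts by $\varepsilon$.

Since $W\le S'$ and $M(S)=1$, the middle map is an isomorphism. Restriction identifies $X/Y$ with $\mathrm{Hom}(W,\mathbb C^*)$, and Step 2 gives the stated algebras. ∎

### The four examples

Call the multiset of values of $d$ on a subset of $X$ its *profile*. Since $d$ is always odd, the factors of odd degree in a sum of algebras $\mathcal B_\beta$ recover the profile. For $G(V_1,Y_1)$ and $G(V_2,Y_2)$ with $|V_1|=|V_2|$, we therefore have the following dictionary.

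| Condition | Equivalent statement |
|---|---|
| A | $Y_1$ and $Y_2$ have the same profile |
| B | $X_1/Y_1\cong X_2/Y_2$ |
| C | $X_1$ and $X_2$ have the same profile |
| D | some bijection $X_1/Y_1\to X_2/Y_2$ preserves the profiles of cosets |

If $V=C_a\times C_b\times C_c$ with $c\mid b\mid a$, then $X\cong C_b\times C_c\times C_c$, and *$d(\beta)$ is the order of $\beta$*. To see the latter, pull $\beta$ back to $\mathbb Z^3$. There it has the form $\zeta^{\det(u,v,w)}$ for a root of unity $\zeta$ and a fixed nonzero $u\in\mathbb Z^3$. Absorbing a common factor into $\zeta$ makes $u$ primitive. In a suitable basis ending in $u$, the form is $\zeta^{v_1w_2-v_2w_1}$. Both $d(\beta)$ and the order of $\beta$ then equal the order of $\zeta$.

**Proof of (c).** Take $V_1=C_{81}\times C_{81}\times C_3$ and $V_2=C_{243}\times C_9\times C_9$, both of order $3^9$. Then $X_1=C_{81}\times C_3\times C_3$ and $X_2=C_9\times C_9\times C_9$. In each take the subgroup $Y_i=C_9\times C_3\times1$. These subgroups are isomorphic, and both quotients are isomorphic to $C_9\times C_3$, so A and B hold. Only $X_1$ has elements of order $81$, so C fails.

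In the remaining examples $V_1=V_2=V$, so C holds.

**Proof of (d).** Take $V=C_9\times C_9\times C_3$, so that $X=C_9\times C_3\times C_3$. Let $Y_1=C_9\times1\times1$ and $Y_2=C_3\times C_3\times1$. Both quotients are isomorphic to $C_3^2$, so B holds. Only $Y_1$ has elements of order $9$, so A fails.

**Proof of (e).** With the same $V$, let $Y_1=C_3\times1\times1$ and $Y_2=1\times C_3\times1$. Each has one coset with profile $\{1,3,3\}$, eight with profile $\{3,3,3\}$ and eighteen with profile $\{9,9,9\}$. So D and A hold. The quotients are $C_3^3$ and $C_9\times C_3$, so B fails.

**Proof of (f).** Take $V=\mathbb F_3^5$. Identify $X$ with the alternating $5\times5$ matrices $(b_{ij})$ over $\mathbb F_3$, so that $d=3^{\mathrm{rank}/2}$. Let $Y_1$ consist of the matrices supported, above the diagonal, in positions $12,13,14$. Define $Y_2$ in the same way using $12,13,23$. Both have dimension three, and all their nonzero members have rank two. So A and B hold.

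The matrices supported in $12,13,14,15$ with $b_{15}=1$ form a coset of $Y_1$ all of whose members have rank two. No coset of $Y_2$ has this property. Indeed, $Y_2$ itself contains zero. A matrix in any other coset has some $b_{ij}\ne0$ with $j\in\{4,5\}$. Choose distinct $k,l\in\{1,2,3\}\setminus\{i\}$. By varying $b_{kl}$ within the coset, we can make the Pfaffian
$$b_{ij}b_{kl}-b_{ik}b_{jl}+b_{il}b_{jk}$$
nonzero, which gives a member of rank four. So D fails. This completes the proof of Theorem 2. ∎

## 4. Supplement: a counterexample for groups of central type

Let $G$ be of central type and of order $n^2$, with $n$ square-free. Theorem 1.4 of [MS] asserts that $G\sim H$ forces $G\cong H$ if either $|G'|$ has at most two prime divisors or $|G|/(|G'||Z(G)|)$ is square-free. Both assertions fail. (The corrigendum [GMS], according to its abstract, concerns a different statement, Example 5.8.)

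The elements $3\in\mathbb F_{11}^*$ and $2\in\mathbb F_{31}^*$ have order five. Put
$$V=\mathbb F_{11}^2\times\mathbb F_{31}^2,\qquad K=\langle x,y\rangle\cong C_5^2.$$
For $j=1,2$ let $G_j=V\rtimes K$, where $y$ acts trivially and $x$ acts on the two factors by $\mathrm{diag}(3,3^{-1})$ and $\mathrm{diag}(2^j,2^{-j})$. Then $|G_j|=(5\cdot11\cdot31)^2$, $G_j'=V$ and $Z(G_j)=\langle y\rangle$. So both numerical hypotheses hold.

**Proposition 4.** *The groups $G_1$ and $G_2$ are of central type and satisfy $G_1\sim G_2$, but they are not isomorphic.*

*Proof.* The group $G_1$ has an element acting on its normal Sylow $11$- and $31$-subgroups with eigenvalues $3^{\pm1}$ and $2^{\pm1}$, respectively. Such an element of $G_2$ would act as $x^k$ with $k\equiv\pm1$ and $2k\equiv\pm1\pmod5$. This is impossible, so $G_1\not\cong G_2$.

Keep the notation $X$, $R_\beta$, $d(\beta)$ of Section 3. The action of $K$ has determinant one on each factor, so it preserves every $\beta\in X$. For a normalized cocycle $\gamma$ of $K$, the formula
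$$\alpha\big((v,k),(w,l)\big)=\beta(v\wedge kw)\,\gamma(k,l)$$
therefore defines a cocycle of $G_j$. This gives a homomorphism $X\times M(K)\to M(G_j)$.

Its composite with restriction to $M(V)\times M(K)$ is bijective. Indeed, the commutator form identifies $M(V)$ with $X$, and the composite becomes $(\beta,\gamma)\mapsto(\beta^2,\gamma)$. The restriction is injective, because cohomology classes are detected on Sylow subgroups. So our homomorphism is an isomorphism.

As in Step 2 above, $\mathbb C^\alpha V$ is a sum of copies of $\mathrm{Mat}_d$, with $d=d(\beta)$, indexed by $\lambda\in\mathrm{Irr}(R_\beta)$. Conjugation by $u_k$, for $k\in K$, sends $u_v$ to $u_{kv}$. The stabilizer $K_\lambda$ is $K$ for $\lambda=1$ and $\langle y\rangle$ otherwise, since $x-1$ is invertible on $V$.

The group $K_\lambda$ acts on its copy of $\mathrm{Mat}_d$ through a cyclic group. It thus acts by conjugation through a homomorphism $c:K_\lambda\to\mathrm{GL}_d(\mathbb C)$. The elements $c(k)^{-1}u_k$ centralize that copy and multiply according to $\gamma$. Hence the orbit of $\lambda$ contributes $\mathrm{Mat}_{d|K:K_\lambda|}\otimes\mathbb C^\gamma K_\lambda$, and
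$$\mathbb C^\alpha G_j\cong(\mathrm{Mat}_d\otimes\mathbb C^\gamma K)\oplus\mathrm{Mat}_{5d}^{\,|R_\beta|-1}.$$

This is independent of $j$, so $G_1\sim G_2$. Finally, choose $\beta$ with $R_\beta=0$ and $\gamma$ of order five in $M(K)$. Then $\mathbb C^\gamma K\cong\mathrm{Mat}_5$ by (1), so $\mathbb C^\alpha G_j$ is simple. ∎

The step of [MS] that fails is the last one in the proof of its Proposition 5.5. It treats the extension of $G'$ by a cyclic action of prime order as unique.
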